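\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Geometric control and the uncertainty principle\\ for measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function with spectrum near a dilated compact submanifold is controlled, uniformly in the dilation, by its values on any neighbourhood of a set satisfying the geometric control condition. Green, Jaye and Mitkovski, who proved this, asked whether the set itself suffices. We show that it does not, in every codimension $1\le k\le d-1$. The constant grows faster than any power for some $C^\infty$ submanifolds, and along a sequence of dilations for generic $C^1$ ones. For boundaries of convex bodies the growth is at most polynomial, and for convex polytopes we characterize the sets which give a uniform constant. Two counterexamples to the stabilization of waves by bounded dampings follow. Uniformity for the round sphere is not decided here.
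\end{abstract}

\noindent
{\it Keywords and phrases:} Uncertainty principle, Logvinenko--Sereda theorem, geometric control condition, rough damping.\\
{\it 2020 Mathematics subject classification:} 42B10, 42B37, 93B07, 35L05.

\section{Introduction}

\paragraph{Motivations:}
By the Paneah--Logvinenko--Sereda theorem \cite{Pan,LoSe}, a band-limited function is controlled by its restriction to any relatively dense measurable set. The constant is exponential in the size of the spectrum \cite{Kov}. Control theory calls for a different statement, in which the spectrum lies near a large characteristic set and the constant does not depend on the frequency. The natural assumption is then the geometric control condition (GCC) of \cite{RaTa,BLR}.

Green, Jaye and Mitkovski proved the following result \cite[Theorem~2]{GJM}. Let $\Sigma\subset\R^d$ be a compact $C^1$ submanifold of codimension $k\in\{1,\dots,d-1\}$, and let $E$ satisfy the $k$-dimensional GCC. Then for all $\beta,\delta>0$ there is a constant $C$, independent of $R>0$, such that
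\begin{equation}\label{eq:GJM}
\|f\|_{L^2(\R^d)}\le C\,\|f\|_{L^2(U_\delta(E))}
\quad\text{whenever}\quad \spec f\subset U_\beta(R\Sigma)\,.
\end{equation}
Here $U_\delta$ denotes the open $\delta$-neighbourhood. When $k=d$, so that $\Sigma$ is a finite set, $U_\delta(E)$ can be replaced by $E$ according to \cite{Kov}. The authors of \cite{GJM} ask whether this remains true in the other codimensions, and they single out the sphere as their Question~3. They also point out, after their Theorem~8, that no uniformity in $\delta$ can be expected for arbitrary locally flat spectra. That remark does not concern the dilates of a fixed submanifold.

The question governs the use of rough dampings for waves. It is tied to a problem of Burq and Joly on $\R^d$ \cite{BuJo}. On tori it is tied to the conjecture of Burq and G\'erard \cite{BuGe} that an averaged form of the GCC stabilizes the wave equation for every bounded damping. On $\T^2$, this conjecture is proved in \cite{BuGe} for polygonal dampings and in \cite{JaSe} under a Sobolev regularity assumption.

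We answer the general question negatively, for every $d\ge2$ and every $k\in\{1,\dots,d-1\}$. There are a compact $C^\infty$ submanifold $\Sigma$ of codimension $k$ and an open set $E$, which fills at least $99\%$ of every unit segment, for which the best constant in \eqref{eq:GJM} with $E$ in place of $U_\delta(E)$ is at least
$$
\exp\big(R^{\varepsilon(R)}\big)\qquad\text{for all large }R\,.
$$
The function $\varepsilon(R)\to0$ may be prescribed arbitrarily. The obstruction is a concentration of mass near a lattice with a very fine mesh, which thickening $E$ hides. It survives a non-vanishing Gaussian curvature, whereas convexity excludes any superpolynomial growth. For the round sphere we obtain only a polynomial bound, so Question~3 of \cite{GJM} and the conjecture of \cite{BuGe} are not settled. Our examples show that a proof of either must use more than the smoothness and non-vanishing curvature of the characteristic set.

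The idea of bending a curve or a hypersurface so that it carries an arithmetic configuration goes back to Jarn\'{\i}k \cite{Jar}. Cairo and Zhang used it recently for the Mizohata--Takeuchi conjecture \cite{CaZh}. Our positive results adapt the classical harmonic measure proof of the Logvinenko--Sereda theorem (see \cite{HaJo}).

\paragraph{Framework:}
The dimension is $d\ge2$ and all sets are Borel sets. For $f\in L^2(\R^d)$, $\spec f$ is the support of $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For a bounded open set $\Omega$ we put
$$
\cC(E,\Omega)=\sup\left\{\frac{\|f\|_{L^2(\R^d)}}{\|f\|_{L^2(E)}}\;:\;f\neq0\,,\ \spec f\subset\Omega\right\}.
$$
The question is whether $\cC(E,U_\beta(R\Sigma))$ is bounded in $R$.

For a segment $I$, $|I\cap E|$ denotes the length of $I\cap E$. The set $E$ satisfies the $k$-dimensional GCC when there are $\ell,\gamma>0$ such that every $k$-dimensional cube of side $\ell$ meets $E$ in $k$-dimensional measure at least $\gamma\ell^k$. By Fubini's theorem, the condition with $k=1$ implies all the others. Our counterexamples satisfy, for a given $\eta\in(0,1)$,
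\begin{equation}\label{eq:GCC}
|I\cap E|\ge1-\eta\qquad\text{for every segment $I$ of length }1\,.
\end{equation}
Our positive results need less. For a unit vector $\nu$, we say that $E$ is \emph{$(\ell,\gamma)$-dense along $\nu$} if, on almost every line parallel to $\nu$, all segments $I$ of length $\ell$ satisfy $|I\cap E|\ge\gamma\ell$.

\paragraph{Outline:}
Section~\ref{sec:grids} builds one set $E$ satisfying \eqref{eq:GCC} for which $\cC(E,\Omega)$ is large as soon as $\Omega$ contains a large grid. Section~\ref{sec:manifolds} places such grids on submanifolds and proves the negative results. Section~\ref{sec:convex} treats convex boundaries. Section~\ref{sec:examples} gives geometric examples and the applications to damped waves. Two standard estimates are proved in the Appendices.

\section{Frequency grids and observation sets}\label{sec:grids}

\subsection{Grids}

\begin{definition}
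The \emph{width} of a family $V=(v_1,\dots,v_d)$ of vectors of $\R^d$ is
$$
w(V)=\min_{|e|=1}\ \max_{1\le i\le d}|v_i\cdot e|\,.
$$
When $w(V)>0$, a \emph{grid} of order $m\ge1$ with generators $V$ is a set
$$
G=\Big\{\xi_0+\sum_{i=1}^d a_iv_i\;:\;a\in\{0,\dots,m\}^d\Big\}\,,\qquad\xi_0\in\R^d\,.
$$
Its width is $w(V)$.
\end{definition}

The dilate $RG$ is a grid of the same order and of width $Rw(V)$. With $G$ we associate a modulated product of de la Vall\'ee Poussin kernels,
$$
P_G(x)=e^{i\xi_0\cdot x}\prod_{i=1}^d\Big(\frac{1+e^{iv_i\cdot x}}{2}\Big)^m=\sum_{\xi\in G}c_\xi\,e^{i\xi\cdot x}\,,
$$
and, for $0<\rho\le1$, the closed set
$$
F_\rho(V)=\big\{x\in\R^d\;:\;\dist(v_i\cdot x,2\pi\Z)\le\rho\ \text{ for }i=1,\dots,d\big\}\,.
$$

\begin{lem}\label{le:grid}
Assume $w(V)\ge1$.
\begin{enumerate}
\item The points of $G$ are at mutual distance at least $1$, and $\sum_{\xi\in G}|c_\xi|^2\ge(m+1)^{-d}$.
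\item $|P_G|\le1$ everywhere, and $|P_G|\le e^{-m\rho^2/8}$ outside $F_\rho(V)$.
\item $|I\cap F_\rho(V)|\le3\rho$ for every segment $I$ of length $1$.
\end{enumerate}
\end{lem}

\begin{proof}
The smallest singular value of the matrix with rows $v_i$ is at least $w(V)$, and the same holds for its transpose. Hence $|\sum_i a_iv_i|\ge|a|\ge1$ for $a\in\Z^d\setminus\{0\}$. Since $\sum_\xi c_\xi=P_G(0)=1$ and $G$ has $(m+1)^d$ points, the Cauchy--Schwarz inequality gives Point~1.

Point~2 follows from $|P_G(x)|=\prod_i|\cos(v_i\cdot x/2)|^m$ and from $\cos t\le e^{-t^2/2}$ on $[0,\pi/2]$.

For Point~3, let $e$ be the direction of $I$ and choose $i$ such that $T=|v_i\cdot e|\ge1$. Along $I$, the phase $v_i\cdot x$ runs at constant speed through an interval of length $T$. This interval is covered by at most $1+T/(2\pi)$ periods. In each period, the points within distance $\rho$ of $2\pi\Z$ have measure $2\rho$. Therefore
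$$
|I\cap F_\rho(V)|\le\frac{2\rho}{T}\Big(1+\frac{T}{2\pi}\Big)\le3\rho\,.\qedhere
$$
\end{proof}

\subsection{A universal observation set}

\begin{prop}\label{pr:univ}
For every $\eta\in(0,1)$ there is an open set $E_\eta\subset\R^d$ which satisfies \eqref{eq:GCC} and has the following property. If a bounded open set $\Omega$ contains a grid of order $m$ and of width larger than $1$, then
\begin{equation}\label{eq:univ}
\cC(E_\eta,\Omega)\ge2^{-1/2}\,(m+1)^{-d/2}\,e^{m\eta^2/72}\,.
\end{equation}
\end{prop}

\begin{proof}
Set $\rho=\eta/3$. Let $(V_n,L_n)_{n\ge1}$ enumerate all pairs made of a family $V\in(\mathbb Q^d)^d$ with $w(V)>1$ and of an integer $L\ge1$. Choose points $y_n$ such that the closed balls $B_n=\overline B(y_n,L_n)$ are at mutual distance at least $2$. Define
$$
E_\eta=\R^d\setminus\bigcup_{n\ge1}\big(F_\rho(V_n)\cap B_n\big)\,.
$$
The union is locally finite, so $E_\eta$ is open. A unit segment meets at most one of the balls, so \eqref{eq:GCC} follows from Lemma~\ref{le:grid}.

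Let $G\subset\Omega$ be a grid as in the statement. Since $\Omega$ is open and the width is continuous, we may assume that its generators $V$ are rational. Take $r\in(0,1/2)$ such that $\overline B(\xi,r)\subset\Omega$ for all $\xi\in G$. Take $\phi\in L^2(\R^d)$ with $\|\phi\|_{L^2}=1$ and $\spec\phi\subset\overline B(0,r)$. Finally take an integer $L\ge 1$ such that
$$
\int_{|x|>L}|\phi|^2\,dx\le e^{-m\rho^2/4}\,.
$$
Let $n$ be the index of the pair $(V,L)$, and set $f(x)=P_G(x)\,\phi(x-y_n)$.

Then $\spec f\subset\Omega$. The functions $e^{i\xi\cdot x}\phi(x-y_n)$, $\xi\in G$, have disjoint spectra, so
$$
\|f\|_{L^2(\R^d)}^2=\sum_{\xi\in G}|c_\xi|^2\ge(m+1)^{-d}\,.
$$
On $E_\eta\cap B_n$ we have $|P_G|\le e^{-m\rho^2/8}$, and outside $B_n$ we have $|P_G|\le1$. Hence $\|f\|_{L^2(E_\eta)}^2\le2e^{-m\rho^2/4}$, which gives \eqref{eq:univ}.
\end{proof}

\section{Submanifolds without a uniform constant}\label{sec:manifolds}

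From now on $\eta\in(0,1)$ is fixed, $E_\eta$ is the set of Proposition~\ref{pr:univ}, and $\varepsilon:[1,\infty)\to(0,1]$ is any function which tends to $0$ at infinity. The choice
\begin{equation}\label{eq:eps}
\varepsilon(R)=(1+\log R)^{-1/2}
\end{equation}
makes $R^{\varepsilon(R)}$ eventually larger than every power of $\log R$. Then $\exp(R^{\varepsilon(R)})$ is eventually larger than every power of $R$.

\subsection{Smooth submanifolds}

\begin{thm}\label{th:main}
Let $\Sigma_0\subset\R^d$ be a compact set which contains a non-trivial segment. There is a $C^\infty$ diffeomorphism $\Phi$ of $\R^d$, arbitrarily close to the identity in $C^\infty$ and equal to it outside an arbitrarily small ball, such that $\Sigma=\Phi(\Sigma_0)$ satisfies
\begin{equation}\label{eq:main}
\cC\big(E_\eta,U_\beta(R\Sigma)\big)\ge\exp\big(R^{\varepsilon(R)}\big)
\end{equation}
for all sufficiently large $R$ and all $\beta>0$.

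In particular, for every $k\in\{1,\dots,d-1\}$ there is a compact connected $C^\infty$ submanifold $\Sigma$ of codimension $k$, without boundary, for which \eqref{eq:GJM} becomes false when $U_\delta(E)$ is replaced by $E$.
\end{thm}

A grid spans $\R^d$, but it can be so flat that it projects injectively on a line and stays extremely close to this line. The next lemma exploits this.

\begin{lem}\label{le:bend}
Let $(e_1,\dots,e_d)$ be an orthonormal basis and let $\mathcal S=\{\xi^0+se_1:0\le s\le s_0\}$ with $s_0>0$. There are an increasing sequence of integers $R_j\to\infty$, grids $G_j$, and maps $\psi_J\in C_0^\infty(\R^d;\R^d)$, defined for large $J$, with the following properties.
\begin{enumerate}
\item As $J\to\infty$, $\psi_J\to0$ in $C^\infty$ and its support shrinks to $\xi^0$.
\item For $j\ge J$, the grid $G_j$ is contained in $(\Id+\psi_J)(\mathcal S)$. It has order $2^j-1$ and width larger than $1/R_j$.
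\item For large $j$ and $R_j\le R\le R_{j+1}$, we have $R^{\varepsilon(R)}\le2^{j/2}$.
\item If $(e_i)$ is the canonical basis and $\xi^0\in\Z^d$, then $R_jG_j\subset\Z^d$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{le:bend}]
Let $\varepsilon_j=\sup_{R\ge2^j}\varepsilon(R)$. For $j\ge1$ set
$$
n_j=d+2+\big\lfloor\varepsilon_{j-1}^{-1/2}\big\rfloor\,,\qquad
\delta_j=2^{-j(d+1)-1}\,,\qquad
\tau_j=2^{-jn_j}\,,\qquad
R_j=\frac{2d}{\tau_j}\,.
$$
The sequence $(n_j)$ is non-decreasing and tends to infinity, while $n_{j+1}\varepsilon_j\to0$. If $R_j\le R\le R_{j+1}$, then $R\ge2^j$ and
$$
\varepsilon(R)\log_2R\le\varepsilon_j\big((j+1)n_{j+1}+\log_2(2d)\big)=o(j)\,.
$$
This proves Point~3.

\smallskip\noindent\textbf{The perturbation.}
For $a\in A_j=\{0,\dots,2^j-1\}^d$ put
$$
N_j(a)=2^{j(d-1)}a_1+\sum_{i=2}^d2^{j(i-2)}a_i\,,\qquad
\zeta_{j,a}=\xi^0+\big(2^{-j}+\delta_jN_j(a)\big)e_1\,.
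$$
By uniqueness of expansions in base $2^j$, $N_j$ is a bijection from $A_j$ onto $\{0,\dots,2^{jd}-1\}$. For fixed $j$, the open balls $B(\zeta_{j,a},\delta_j/2)$ are therefore disjoint. Since $2^{jd}\delta_j=2^{-j-1}$, they lie in the slab
$$
\tfrac34\,2^{-j}<(\xi-\xi^0)\cdot e_1<\tfrac32\,2^{-j}\,.
$$
These slabs are disjoint, so all the balls are pairwise disjoint. Their centres belong to $\mathcal S$ when $2^{1-j}\le s_0$.

Take $\chi\in C_0^\infty(B(0,1/2))$ with $\chi(0)=1$. For $2^{1-J}\le s_0$ define
$$
\psi_J(\xi)=\sum_{j\ge J}\ \sum_{a\in A_j}\chi\Big(\frac{\xi-\zeta_{j,a}}{\delta_j}\Big)\,\tau_j\sum_{i=2}^da_ie_i\,.
$$
Because the supports are disjoint, the $C^r$ norm of the $j$-th term is at most
\begin{equation}\label{eq:Cr}
C_{r,d}\,2^j\tau_j\,\delta_j^{-r}=2^rC_{r,d}\,2^{\,j(1+r(d+1)-n_j)}\,.
\end{equation}
As $n_j\to\infty$, this is summable for every $r$. Point~1 follows.

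\smallskip\noindent\textbf{The grids.}
For $j\ge J$ we have
$$
(\Id+\psi_J)(\zeta_{j,a})=\zeta_{j,a}+\tau_j\sum_{i=2}^da_ie_i=\xi^0+2^{-j}e_1+\sum_{i=1}^da_iv_i\,,
$$
where
$$
v_1=2^{-2j-1}e_1\,,\qquad v_i=2^{j(i-2)}\delta_j\,e_1+\tau_je_i\quad(2\le i\le d)\,.
$$
These points form the grid $G_j$, of order $2^j-1$.

Let $e$ be a unit vector and $w=\max_i|v_i\cdot e|$. Since $\tau_j\le2^{-2j-1}$, we have $\tau_j|e_1\cdot e|\le w$. For $i\ge2$, the inequality $2^{j(i-2)}\delta_j\le2^{-2j-1}$ gives
$$
\tau_j|e_i\cdot e|\le|v_i\cdot e|+|v_1\cdot e|\le2w\,.
$$
Hence $\tau_j\le2\sqrt d\,w$, and the width of $G_j$ is at least $\sqrt d/R_j>1/R_j$. This is Point~2.

Finally $n_j\ge d+2$ implies that $R_j\tau_j$, $R_j\delta_j$ and $R_j2^{-j}$ are integers, which gives Point~4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{le:bend} to a segment $\mathcal S\subset\Sigma_0$ and set $\Phi=\Id+\psi_J$. For large $J$ we have $\|D\psi_J\|_\infty<1$, so $\Phi$ is a diffeomorphism. It is as close to the identity as we wish.

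Let $j\ge J$ be large and $R_j\le R\le R_{j+1}$. For every $\beta>0$, the open set $U_\beta(R\Sigma)$ contains the grid $RG_j$, which has order $2^j-1$ and width larger than $1$. Proposition~\ref{pr:univ} and Point~3 of the lemma give
$$
\log\cC\big(E_\eta,U_\beta(R\Sigma)\big)\ge\frac{\eta^2}{72}(2^j-1)-\frac{jd+1}{2}\log2\ge2^{j/2}\ge R^{\varepsilon(R)}\,.
$$

For the last assertion, let $\Sigma_0$ be a sphere of dimension $d-k$ which has been smoothly flattened near one point, and take $\varepsilon$ as in \eqref{eq:eps}. By \eqref{eq:GCC}, the set $E_\eta$ satisfies the $k$-dimensional GCC.
\end{proof}

\begin{remark}
Fix $r\ge1$ and replace $n_j$ by the constant $n=r(d+1)+2$. Then \eqref{eq:Cr} is summable for this value of $r$, and $2^j\ge cR^{1/n}$ when $R\le R_{j+1}$. The same proof gives a $C^r$ diffeomorphism, $C^r$-close to the identity, with the lower bound $\exp(c'R^{1/n})$ in \eqref{eq:main}.
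\end{remark}

\subsection{Generic submanifolds}

In the $C^1$ class, which is the setting of \eqref{eq:GJM}, the failure is typical. Let $M$ be a compact smooth manifold without boundary, with $1\le\dim M\le d-1$. The set $\mathrm{Emb}^1(M)$ of $C^1$ embeddings of $M$ in $\R^d$ is open in the Banach space $C^1(M;\R^d)$. It is thus a Baire space.

\begin{prop}\label{pr:generic}
For all $\iota$ in a dense $G_\delta$ subset of $\mathrm{Emb}^1(M)$ and all $\beta>0$,
$$
\limsup_{R\to\infty}\frac{\log\cC\big(E_\eta,U_\beta(R\,\iota(M))\big)}{\log R}=+\infty\,.
$$
\end{prop}

\begin{proof}
For $n\ge1$, let $\mathcal O_n$ be the set of embeddings $\iota$ with the following property: for some $R>n$, the set $U_{1/n}(R\,\iota(M))$ contains a grid of width larger than $1$ and of order at least $(\log R)^2$. A grid is a finite set, so $\mathcal O_n$ is open.

To prove that it is dense, fix $\iota$ and a chart $y$ centred at a point of $M$. Let $\chi$ be a cut-off function equal to $1$ near $0$, and set
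$$
\iota_r(y)=\iota(y)-\chi(y/r)\big(\iota(y)-\iota(0)-D\iota(0)y\big)\,.
$$
The last factor is $o(|y|)$ and its differential is $o(1)$. Hence $\iota_r\to\iota$ in $C^1$ as $r\to0$. Moreover $\iota_r$ is affine near $0$, so its image contains a segment. Apply Lemma~\ref{le:bend} to this segment, with $\varepsilon$ given by \eqref{eq:eps}. For large $j$, the grid $R_jG_j$ has order $2^j-1\ge R_j^{\varepsilon(R_j)}\ge(\log R_j)^2$. Thus $(\Id+\psi_J)\circ\iota_r\in\mathcal O_n$ for small $r$ and large $J$, and these embeddings approximate $\iota$.

For $\iota\in\bigcap_n\mathcal O_n$, the conclusion follows from \eqref{eq:univ}.
\end{proof}

\section{Spectra near a convex boundary}\label{sec:convex}

When the spectrum lies on one side of a hyperplane, the function extends holomorphically along the normal lines, with a good bound in a half-plane. For a convex boundary, every part of the spectrum can be reached in this way. We write $h_K(\nu)=\max_{\xi\in K}\xi\cdot\nu$ for the support function of a convex body $K$.

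\begin{thm}\label{th:convex}
Let $K\subset\R^d$ be a convex body and $\ell,\gamma,\beta>0$. Let $\nu_1,\dots,\nu_N$ be unit vectors such that
\begin{equation}\label{eq:cover}
\forall\xi\in\partial K\,,\quad\exists j\in\{1,\dots,N\}\,,\qquad\xi\cdot\nu_j\ge h_K(\nu_j)-1/\ell\,.
\end{equation}
If $E$ is $(\ell,\gamma)$-dense along each $\nu_j$, then
\begin{equation}\label{eq:convex}
\cC\big(E,U_\beta(\partial K)\big)\le\big(2N\,e^{4\beta\ell+2}\big)^{2/\gamma}\,.
\end{equation}
Condition \eqref{eq:cover} can always be met with $N\le(1+2\ell\operatorname{diam}K)^d$. In particular, $\cC(E,U_\beta(R\,\partial K))$ grows at most polynomially in $R$ whenever $E$ satisfies the one-dimensional GCC.
\end{thm}

\begin{proof}
Let $\spec f\subset U_\beta(\partial K)$ and put $h_j=h_K(\nu_j)+\beta$. Define $g_j$ by
$$
\hat g_j(\xi)=e^{\ell(\xi\cdot\nu_j-h_j)}\hat f(\xi)\,.
$$
The spectrum of $f$ lies in each half-space $\{\xi\cdot\nu_j\le h_j\}$. So Lemma~\ref{le:two} gives
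$$
\|g_j\|_{L^2}^2\le2\,\|f\|_{L^2(E)}^{2\theta}\,\|f\|_{L^2}^{2-2\theta}\,,\qquad\theta=\gamma/4\,.
$$
By \eqref{eq:cover}, every $\xi\in\spec f$ satisfies $\ell(\xi\cdot\nu_j-h_j)\ge-2\beta\ell-1$ for at least one $j$. Plancherel's formula then yields
$$
\|f\|_{L^2}^2\le e^{4\beta\ell+2}\sum_{j=1}^N\|g_j\|_{L^2}^2
\le2N\,e^{4\beta\ell+2}\,\|f\|_{L^2(E)}^{2\theta}\,\|f\|_{L^2}^{2-2\theta}\,,
$$
which is \eqref{eq:convex}.

Now let $D=\operatorname{diam}K$, and let $(\nu_j)$ be a maximal $(\ell D)^{-1}$-separated subset of the unit sphere. Comparing volumes gives $N\le(1+2\ell D)^d$. Let $\nu$ be an outer unit normal at $\xi\in\partial K$, and choose $j$ with $|\nu-\nu_j|\le(\ell D)^{-1}$. For all $\zeta\in K$,
$$
(\zeta-\xi)\cdot\nu_j\le(\zeta-\xi)\cdot(\nu_j-\nu)\le1/\ell\,.
$$
This proves \eqref{eq:cover}.
\end{proof}

For a polytope, $N$ does not grow under dilation, and the answer is complete.

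\begin{cor}\label{co:poly}
Let $K$ be a convex polytope with non-empty interior and let $\beta>0$. Then $\sup_{R>0}\cC(E,U_\beta(R\,\partial K))$ is finite if and only if, for some $\ell,\gamma>0$, the set $E$ is $(\ell,\gamma)$-dense along the normal of every facet of $K$.
\end{cor}

\begin{proof}
The outer normals of the facets satisfy \eqref{eq:cover} for all dilates $RK$. So the condition is sufficient.

For the converse we follow Paneah's argument, as in \cite[Proposition~6]{GJM}. Call $C$ the supremum. Write $x=(x',t)$, with $t$ the coordinate along the normal of a given facet. Fix a Schwartz function $g$ on $\R$ with $\|g\|_{L^2}=1$ and $\spec g\subset(-\beta,\beta)$.

Let $u\in L^2(\R^{d-1})$ have compact spectrum. For large $R$, a modulation of $u(x')g(t-t_0)$ has its spectrum in $U_\beta(R\,\partial K)$. Hence
$$
\|u\|_{L^2}^2\le C^2\int|u(x')|^2\Big(\int1_E(x',t)\,|g(t-t_0)|^2\,dt\Big)dx'\,.
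$$
By density this holds for all $u\in L^2(\R^{d-1})$. So, for almost every $x'$, the inner integral is at least $C^{-2}$ for all rational $t_0$, and by continuity for all $t_0$. Choose $\ell$ with $\int_{|t|>\ell/2}|g|^2\,dt\le C^{-2}/2$. On almost every normal line, every segment of length $\ell$ then meets $E$ in length at least $(2C^2\|g\|_\infty^2)^{-1}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Curvature and convexity}\label{sec:geom}

\begin{description}
\item[a) Non-vanishing curvature.] For $d\ge3$, the compact hypersurface with boundary
$$
\Sigma_0=\{\xi_1^2+\dots+\xi_{d-1}^2-\xi_d^2=1\,,\ |\xi_d|\le1\}
$$
contains a segment, and its Gaussian curvature does not vanish. The second property is stable under $C^2$-small perturbations. So \eqref{eq:main} holds for a $C^\infty$ hypersurface with nowhere vanishing Gaussian curvature.

\item[b) Perturbations of the sphere.] Near the pole $e_d$, the unit sphere is the graph of $h(y)=\sqrt{1-|y|^2}$. Replace $h$ by $h+\chi(y/r)(1-h)$, with a cut-off $\chi$ equal to $1$ near $0$. This flattens a cap. The change is $O(r)$ in $C^1$ and $O(1)$ in $C^2$, hence $O(r^{1-\alpha})$ in $C^{1,\alpha}$. For every $\alpha<1$, there are thus $C^\infty$ hypersurfaces arbitrarily close to the sphere in $C^{1,\alpha}$ which satisfy \eqref{eq:main}. On the other hand, a hypersurface $C^2$-close to the sphere bounds a convex body, and Theorem~\ref{th:convex} gives a polynomial bound. The $C^2$ threshold for this bound is therefore sharp in the H\"older scale.

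\item[c) Polytopes.] For the boundary of a cube and the set $E_\eta$, the constant is uniform in $R$ by Corollary~\ref{co:poly}. After an arbitrarily small $C^\infty$ deformation inside one face, it satisfies \eqref{eq:main}.
\end{description}

\subsection{Damped waves on the torus}

Let $\T^d=\R^d/2\pi\Z^d$. We consider
\begin{equation}\label{eq:damped}
\partial_t^2u+A^2u+a(x)\,\partial_tu=0\,,
\end{equation}
where $A\ge1$ is a Fourier multiplier of order $1$ and $a\ge0$ is bounded. We denote by $S(t)$ the associated contraction semigroup for the energy norm
$$
\|(u,\partial_tu)\|^2=\|Au\|_{L^2}^2+\|\partial_tu\|_{L^2}^2\,.
$$
The dampings below have an integral bounded from below on every unit segment. By Fubini's theorem, this implies the condition of \cite{BuGe}, which involves averages over thin tubes.

\subsubsection{A smooth dispersion relation}

Call \emph{admissible} a function $p\in C^\infty(\R^d\setminus\{0\})$ which is positive, even and homogeneous of degree $1$. We take $A=(1+p(D)^2)^{1/2}$. The rays are straight lines, and $p(\xi)=|\xi|$ is the case of the Burq--G\'erard conjecture.

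\begin{prop}\label{pr:torus}
Let $p_0$ be admissible, with $p_0(e_d+se_1)=1$ for small $s\ge0$. There are an admissible $p$, arbitrarily close to $p_0$ in $C^\infty(\mathbb S^{d-1})$, and a set $E\subset\T^d$ satisfying \eqref{eq:GCC}, such that the following holds for $a=1_E$. There are $R_j\to\infty$ and non-zero data $W_j$, with frequencies in $\{p=R_j\}$, such that
\begin{equation}\label{eq:slow}
\|S(t)W_j\|\ge\tfrac12\|W_j\|\qquad\text{for }0\le t\le\exp\big(R_j^{\varepsilon(R_j)}\big)\,.
\end{equation}
In particular, with the choice \eqref{eq:eps}, no estimate
$$
\|S(t)W\|\le Ct^{-\alpha}\|W\|_{H^{s+1}\times H^s}\qquad(t\ge1)
$$
holds, whatever $\alpha>0$ and $s\ge0$.
\end{prop}

One may take for $p_0$ a smooth norm whose unit sphere is flat near $e_d$. By flattening two opposite caps as in Example~b), one may also take $p_0$ arbitrarily close to the Euclidean norm in $C^{1,\alpha}(\mathbb S^{d-1})$.

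\begin{proof}
Apply Lemma~\ref{le:bend} with $\xi^0=e_d$ and the canonical basis. Set
$$
\Phi(\xi)=\xi+\psi_J(\xi)-\psi_J(-\xi)\,.
$$
For large $J$, the map $\Phi$ is odd, is $C^\infty$-close to the identity, and equals $\Id+\psi_J$ on the segment. The map $\xi\mapsto\Phi(\xi)/|\Phi(\xi)|$, from $\{p_0=1\}$ to $\mathbb S^{d-1}$, is $C^1$-close to a diffeomorphism, so it is a diffeomorphism. Therefore $\Phi(\{p_0=1\})=\{p=1\}$ for an admissible $p$, which tends to $p_0$ in $C^\infty(\mathbb S^{d-1})$ as $J\to\infty$.

For $j\ge J$, the grid $R_jG_j$ is contained in $\Z^d\cap\{p=R_j\}$. Its generators $V_j$ are integer vectors and $w(V_j)>1$. Hence $f_j=P_{R_jG_j}$ is a function on $\T^d$, and
$$
Af_j=\omega_jf_j\,,\qquad\omega_j=(1+R_j^2)^{1/2}\,.
$$
The sets $F_\rho(V_j)$ are periodic. Put
$$
\rho_j=\frac{\eta}{6j^2}\,,\qquad E=\T^d\setminus\bigcup_{j\ge J}F_{\rho_j}(V_j)\,.
$$
Since $\sum_j3\rho_j<\eta$, Lemma~\ref{le:grid} gives \eqref{eq:GCC}. The same lemma gives
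$$
\frac{\|af_j\|_{L^2}}{\|f_j\|_{L^2}}\le2^{jd/2}\exp\big(-(2^j-1)\rho_j^2/8\big)\le\tfrac12\exp\big(-2^{j/2}\big)
$$
for large $j$. Now \eqref{eq:slow} follows, for $W_j=(f_j,i\omega_jf_j)$, from Lemma~\ref{le:quasi} and Point~3 of Lemma~\ref{le:bend}.

Finally $\|W_j\|_{H^{s+1}\times H^s}\le C_sR_j^s\|W_j\|$. With the choice \eqref{eq:eps}, the times in \eqref{eq:slow} exceed every power of $R_j$. This excludes polynomial decay.
\end{proof}

\subsubsection{A system with the flat Laplacian}

For systems, a counterexample exists with the Euclidean symbol itself. Here $u$ takes values in $\mathbb C^3$, $A=(1-\Delta)^{1/2}$, and $a(x)$ is a non-negative Hermitian matrix. For smooth matrix dampings, stabilization was characterized by Klein \cite{Kle}.

\begin{prop}\label{pr:system}
There is a measurable field $a$ of orthogonal projections of $\mathbb C^3$ on $\T^2$, equal to the identity on a non-empty open set, such that
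$$
\int_Ia\ge\tfrac14\,\Id\qquad\text{for every segment $I$ of length }1\,,
$$
while $\|S(t)\|=1$ for all $t\ge0$.
\end{prop}

\begin{proof}
For $j\ge1$ set $q_j=2^{j+4}$ and $n_j=4^j$. The three integer vectors
$$
\xi_j^0=q_j(n_j^2+1,\,0)\,,\qquad\xi_j^\pm=q_j(n_j^2-1,\,\pm2n_j)
$$
have the same length $\lambda_j=q_j(n_j^2+1)$. Put
$$
\Psi_j(x)=3^{-1/2}\big(e^{i\xi_j^l\cdot x}\big)_{l\in\{-,0,+\}}\in\mathbb C^3\,.
$$
Define $a=\Id-\Psi_j\Psi_j^*$ on the strip $Z_j=\{2^{-j}<x_2<2^{1-j}\}$, and $a=\Id$ outside these strips.

\smallskip\noindent\textbf{Integrals on segments.}
For $x\in Z_j$ and $z\in\mathbb C^3$,
$$
\langle z,a(x)z\rangle=\frac13\sum_{l<l'}\big|z_le^{-i\xi_j^l\cdot x}-z_{l'}e^{-i\xi_j^{l'}\cdot x}\big|^2\,.
$$
Let $e=(\cos\vartheta,\sin\vartheta)$ be the direction of $I$. Then
$$
\max_\pm\big|(\xi_j^\pm-\xi_j^0)\cdot e\big|=2q_j\big(|\cos\vartheta|+n_j|\sin\vartheta|\big)\ge2q_j\,.
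$$
So at least two of the three pairs $\{l,l'\}$ satisfy $|(\xi_j^l-\xi_j^{l'})\cdot e|\ge q_j$. Two distinct pairs contain all three indices.

The set $I_j=I\cap Z_j$ is a segment, possibly empty. For each of the two pairs, integrating the oscillating cross term gives
$$
\int_{I_j}\big|z_le^{-i\xi_j^l\cdot x}-z_{l'}e^{-i\xi_j^{l'}\cdot x}\big|^2\ge\big(|z_l|^2+|z_{l'}|^2\big)|I_j|-\frac{2|z|^2}{q_j}\,.
$$
Hence $\int_{I_j}\langle z,az\rangle\ge\frac13\big(|I_j|-4/q_j\big)|z|^2$. Summing over $j$ and adding the part of $I$ outside the strips, we get
$$
\int_I\langle z,az\rangle\ge\frac13\Big(1-\sum_{j\ge1}\frac4{q_j}\Big)|z|^2=\frac14|z|^2\,.
$$

\smallskip\noindent\textbf{Quasimodes.}
Take a non-zero $\chi\in C_0^\infty((1,2))$ and set $f_j=\chi(2^jx_2)\Psi_j(x)$ for $x_2\in[-\pi,\pi)$. Then $af_j=0$. With $\omega_j=(1+\lambda_j^2)^{1/2}$,
$$
\|(A^2-\omega_j^2)f_j\|_{L^2}\le C\big(4^j+2^jq_jn_j\big)\|f_j\|_{L^2}\le C'\,2^{-j}\,\omega_j\|f_j\|_{L^2}\,.
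$$
Lemma~\ref{le:quasi} gives $\|S(t)\|\ge1-C'2^{-j}t$ for all $j$. Since $S(t)$ is a contraction, $\|S(t)\|=1$.
\end{proof}

\appendix

\section{A two-constants inequality}

The following estimate is the usual harmonic measure argument (see \cite{HaJo}), applied on each line of a given direction.

\begin{lem}\label{le:two}
Let $E$ be $(\ell,\gamma)$-dense along $\nu$, and put $\theta=\gamma/4$. Let $f\in L^2(\R^d)$ have compact spectrum contained in $\{\xi\cdot\nu\le h\}$. Define $g$ by $\hat g(\xi)=e^{\ell(\xi\cdot\nu-h)}\hat f(\xi)$. Then
$$
\|g\|_{L^2}^2\le2\,\|f\|_{L^2(E)}^{2\theta}\,\|f\|_{L^2}^{2-2\theta}\,.
$$
\end{lem}

\begin{proof}
For $x\in\R^d$, the entire function
$$
F_x(z)=(2\pi)^{-d}\int e^{ix\cdot\xi}\,e^{iz(\xi\cdot\nu-h)}\hat f(\xi)\,d\xi
$$
is bounded in $\{\operatorname{Im}z\le0\}$. It satisfies $F_x(-i\ell)=g(x)$, and $|F_x(t)|=|f(x+t\nu)|$ for real $t$. Let $d\mu(t)=\frac{\ell\,dt}{\pi(\ell^2+t^2)}$. The Poisson inequality for bounded holomorphic functions gives
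$$
\log|g(x)|^2\le\int\log|f(x+t\nu)|^2\,d\mu(t)\,.
$$
On $[-\ell/2,\ell/2]$ the density of $\mu$ is at least $4/(5\pi\ell)\ge1/(4\ell)$. So, for almost every $x$, the set $\{t:x+t\nu\in E\}$ contains a subset of $\mu$-measure exactly $\theta$. Apply Jensen's inequality on this subset and on its complement. Since $\theta^{-\theta}(1-\theta)^{-(1-\theta)}\le2$, we obtain
$$
|g(x)|^2\le2\Big(\int(1_E|f|^2)(x+t\nu)\,d\mu(t)\Big)^{\theta}\Big(\int|f(x+t\nu)|^2\,d\mu(t)\Big)^{1-\theta}.
$$
Integrate in $x$, then use H\"older's inequality and Fubini's theorem.
\end{proof}

\section{Quasimodes and energy decay}

\begin{lem}\label{le:quasi}
In the setting of \eqref{eq:damped}, let $f\neq0$ belong to the domain of $A^2$ and let $\omega>0$. Set $W=(f,i\omega f)$ and $r=(A^2-\omega^2)f+i\omega af$. Then, for $t\ge0$,
$$
\|S(t)W\|\ge\Big(1-\frac{t\,\|r\|_{L^2}}{\omega\|f\|_{L^2}}\Big)\|W\|\,.
$$
\end{lem}

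\begin{proof}
The function $e^{i\omega t}f$ solves \eqref{eq:damped} with right-hand side $e^{i\omega t}r$. Since $S(t)$ is a contraction, Duhamel's formula gives $\|S(t)W-e^{i\omega t}W\|\le t\|r\|_{L^2}$. The claim follows because $\|W\|\ge\omega\|f\|_{L^2}$.
\end{proof}

\end{document}
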